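\documentclass[aps,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\sZ}{\mathsf{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{On the Locality of Quantum Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator whose matrix elements in the energy basis have a double pole
grows linearly at late times, and is a candidate for quantum complexity.
For Hamiltonians with Haar distributed eigenvectors we determine when such
an operator can be found in a prescribed space of observables. Let this
space have dimension $M$, the Hilbert space dimension $D$, and the energy
support of the state width $W$. Under a mild norm condition, linear growth
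with small quantum fluctuations cannot last beyond $T_*=\pi M/(2DW)$. Sums
of Pauli strings of limited weight attain this bound, and for them we
compute the least error and the coefficient of the double pole on both
sides of $T_*$. On $n$ qubits the required weight starts at $0.189\,n$ and
rises to $3n/4$ as the duration approaches the Heisenberg time. For an
arbitrary Hamiltonian, an obstruction of the same form follows from an ETH
bound.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of a chaotic system is believed to increase linearly for an
exponentially long time \cite{Susskind}. Simple observables settle down
much earlier, as explained by the eigenstate thermalization hypothesis
(ETH) \cite{Deutsch,Srednicki}. If complexity is the expectation value of
an operator, that operator must therefore have unusual matrix elements.

To fix notation, let $H$ have eigenvalues $E_i$ in a Hilbert space of
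dimension $D$, and let $|\psi\rangle=\sum_i\sqrt{p_i}\,|E_i\rangle$. Any
Boltzmann factor is included in the probabilities $p_i$. With
$\omega_{ij}=E_i-E_j$,
\begin{equation}\label{A}
\cA_\cO(t)=\langle\psi(t)|\cO|\psi(t)\rangle
=\sum_{i,j}\sqrt{p_ip_j}\,\cO_{ij}\,e^{i\omega_{ij}t}.
\end{equation}
In a continuum description this reads
$\int d\varepsilon\,p(\varepsilon)\int d\omega\,e^{i\omega t}
A(\varepsilon,\omega)$, where $p$ is the energy distribution of the state.
Alishahiha \cite{Ali} observed that a double pole,
\begin{equation}\label{pole}
A(\varepsilon,\omega)=-\frac{a(\varepsilon)}{\omega^2}+\text{local terms},
\end{equation}
gives the linear growth\footnote{We define the pole by its finite part,
which is symmetric under $t\to-t$. The contour used in \cite{Ali} gives
$2\pi t$ for $t>0$.}
$\cA_\cO=C_0+\pi|t|\int p\,a\,d\varepsilon$, and proposed to define
complexity by this property. Miyaji, Ruan, Shibuya and Yano \cite{MRSY}
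later showed that a pole structure of this kind is also necessary.

These statements relate the pole to the growth. They do not say which
observables of a microscopic system can have the pole. Indeed \cite{Ali}
leaves open how the operator is to be found, and whether it can be local.

In this letter we answer both questions for Hamiltonians with random
eigenvectors, the standard model of ETH. We prove a bound on the duration
of linear growth that holds in every linear space of observables. We then
construct operators of low Pauli weight which attain it, and derive the
pole \eqref{pole} together with its coefficient.

\section{Quantum Complexity}

We take $|E_i\rangle=U|i\rangle$ with $U$ Haar distributed on $U(D)$, and
write $\EE$ for the ensemble average. The numbers $E_i$ and $p_i$ are held
fixed in this average. The system is observed for $|t|\le T$, and all
limits are $D,T\to\infty$.

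We assume that there are a fixed probability density $p(E)$ and partitions
of the energy axis into intervals $I$ of equal length $o(1/T)$ such that
\begin{equation}\label{smooth}
\sum_I\Big|\sum_{E_i\in I}p_i-\int_I p\,dE\Big|\to0 .
\end{equation}
This says that single levels are not yet resolved. It implies $T=o(D)$,
because at most $D$ intervals are occupied. We denote by $W\le\infty$ the
measure of the set $\{p>0\}$.

Let $V$ be a real linear space of Hermitian operators which contains the
identity and does not depend on $U$. Put $M=\dim V$. The operator
$\cO\in V$ may be chosen with full knowledge of $H$, $\psi$ and $T$. We ask
it to follow a bounded real profile $f(s)$, $s=t/T$, and measure the
failure by
\begin{equation}\label{err}
\cE(\cO)=\int_{-1}^1\frac{ds}{2}\,
\big\|\big(\cO-f(s)\big)\psi(Ts)\big\|^2 .
\end{equation}
The integrand is $(\cA_\cO-f)^2$ plus the quantum variance of $\cO$. This
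is the mean square error of Bayesian estimation \cite{Personick}. For
complexity growing at rate $v$ one takes $f=|s|$ and ${\cal C}=vT\cO$.

A bar will denote the average over $s$. The constant operator $\bar f$ has
error $\sigma^2=\overline{f^2}-\bar f^{\,2}$. With $\tr=D^{-1}\Tr$, define
\begin{equation}
\cE_V=\EE\min\{\cE(\cO):\ \cO\in V,\ \tr\cO^2\le\Lambda\}.
\end{equation}
Here $\Lambda$ is any cutoff with $\Lambda\to\infty$ and
$\Lambda=o(\sqrt T)$, and operators obeying it are called admissible. The
answer will not depend on the choice of $\Lambda$.

The answer involves the ratio
\begin{equation}
\kappa=\lim\frac{\pi M}{2DT}\in[0,\infty]
\end{equation}
and the two functions
\begin{equation}\label{ce}
c(m)=\int\frac{mp\,dE}{1+mp},\qquad e(m)=\int\frac{p\,dE}{1+2mp}.
\end{equation}
As $m$ runs over $[0,\infty)$, $c$ increases from $0$ to $W$ and $e$
decreases from $1$ to $0$. For $\kappa<W$ define $m_\kappa$ and $g$ by
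\begin{equation}\label{g}
c(m_\kappa)=\kappa,\qquad g(E)=\frac{2m_\kappa p(E)}{1+2m_\kappa p(E)}.
\end{equation}
For $\kappa\ge W$ put $m_\kappa=\infty$, $e(m_\kappa)=0$ and $g=1$.

For a discrete spectrum a pole has meaning only after smearing. For real
bounded $\varphi(s)$ and real, bounded, uniformly continuous $\xi(E)$, let
\begin{equation}\label{smear}
{\cal I}(\cO)=\sum_{i,j}\sqrt{p_ip_j}\,\cO_{ij}\,\xi(E_i)\,
\hat\varphi(T\omega_{ij}),
\end{equation}
where $\hat\varphi(y)=\int_{-1}^1\frac{ds}{2}\varphi(s)e^{iys}$.

Finally, suppose that $V$ is spanned by Pauli strings. For a string $Q$,
let $r(Q)$ count the strings $P\in V$ for which $QP\in V$ up to a phase. We
call $V$ \emph{dispersed} if, for each $\zeta>0$, the number $n_\zeta$ of
strings with $r(Q)>\zeta M$ is $o(T)$.

\medskip\noindent\textbf{Theorem.}
{\itshape
(i) For every $V$,
\begin{equation}\label{lower}
\liminf\cE_V\ge\sigma^2e(m_\kappa).
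\end{equation}

(ii) Let $V$ be spanned by Pauli strings, and be dispersed if
$0<\kappa<\infty$. Then $\cE_V\to\sigma^2e(m_\kappa)$.

(iii) In case (ii), any admissible operators with
$\EE\,\cE(\cO)\to\sigma^2e(m_\kappa)$ satisfy, in probability,
\begin{equation}\label{Ilim}
{\cal I}(\cO)\to\bar\varphi\bar f\int\xi p\,dE
+\overline{\varphi(f-\bar f)}\int\xi p\,g\,dE .
\end{equation}

(iv) If $M\log D=o(DT)$, then for every $V$ the minimum of $\cE$ over all
of $V$, with no cutoff, tends to $\sigma^2$ in probability.}
\medskip

For smooth $\varphi$ of zero mean, the principal value of
$-\int d\omega\,\hat\varphi(T\omega)/\omega^2$ equals
$\pi T\,\overline{\varphi|s|}$. Hence \eqref{Ilim} with $f=|s|$ says that
the optimal complexity operator ${\cal C}$ has
\begin{equation}\label{residue}
A(\varepsilon,\omega)=-\frac{v\,g(\varepsilon)}{\pi\omega^2}
+\text{local terms},
\end{equation}
in the sense that both sides give the same ${\cal I}$, up to $o(T)$, for
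all such $\varphi$. For finite $W$, the error vanishes and the pole has
its full strength precisely when $\kappa\ge W$, that is, up to the time
\begin{equation}\label{Tstar}
T_*=\frac{\pi M}{2DW}.
\end{equation}

We now prove the theorem. Since $1\in V$ we may subtract $\bar f$, which
changes $\Lambda$ by a bounded factor, and assume $\bar f=0$. We put
$L=T/\pi$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and
$\|\cdot\|_2$.

\medskip\emph{Step 1: the states visited by the evolution.}
Define $K:L^2([-1,1],ds/2)\to\mathbb C^D$ by
$K\varphi=\int\frac{ds}{2}\varphi(s)\psi(Ts)$. Functions of $s$ act by
multiplication, so that
\begin{equation}
\cE(\cO)=\|\cO K-Kf\|_2^2 .
\end{equation}
With $\chi_E(s)=e^{iETs}$, the operator
$\Gamma=K^\dagger K=\sum_ip_i|\chi_{E_i}\rangle\langle\chi_{E_i}|$ does not
depend on $U$. The modes $\chi_{j/L}$, $j\in\mathbb Z$, form an orthonormal
basis. Let $\Gamma_0$ be diagonal in this basis, with entries
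$\gamma_j=\int_{j/L}^{(j+1)/L}p\,dE$.

We claim that $\|\Gamma-\Gamma_0\|_1\to0$. Since
$\|\chi_E-\chi_{E'}\|\le T|E-E'|$, condition \eqref{smooth} lets us replace
$\Gamma$ by $\int p\,|\chi_E\rangle\langle\chi_E|dE$. This operator and
$\Gamma_0$ are linear in $p$, with trace norm at most $\|p\|_{L^1}$. It is
therefore enough to treat the indicator function of a fixed interval $I$.
The operator $\Upsilon=L\int_I|\chi_E\rangle\langle\chi_E|dE$ has trace
$L|I|$, and $0\le\Upsilon\le1$ by Plancherel's theorem. If $\Pi_I$ projects
on the modes with $j/L\in I$, then
\begin{equation*}
\Tr\Upsilon\Pi_I=\sum_{j\in LI}\int_{LI}\sinc^2\pi(x-j)\,dx=L|I|-o(L).
\end{equation*}
So the positive blocks $\Pi_I(1-\Upsilon)\Pi_I$ and
$\Pi_I^\perp\Upsilon\Pi_I^\perp$ have trace $o(L)$. The off-diagonal blocks
have trace norm $o(L)$ by the Cauchy--Schwarz inequality. Thus
$\|\Upsilon-\Pi_I\|_1=o(L)$, which proves the claim.

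Put $\Theta=\sqrt\Gamma$ and $\Theta_0=\sqrt{\Gamma_0}$. The inequality
$\|\Theta-\Theta_0\|_2^2\le\|\Gamma-\Gamma_0\|_1$ \cite{PS} gives
$\|\Theta-\Theta_0\|_2\to0$.

Next, let $d$ be diagonal with entries $L^{-1/2}d_L(j/L)$, where the $d_L$
are step functions of mesh $1/L$ converging in $L^2(\mathbb R)$. Then
$\|[d,\varphi]\|_2\to0$ for every bounded $\varphi(s)$. For
$\varphi=e^{i\pi ks}$ this is the continuity of translations in $L^2$. The
general case follows from $\|d\varphi\|_2=\|d\|_2\|\varphi\|_{L^2}$. Taking
$d=\Theta_0$ we find
\begin{equation}\label{comm}
\|[\Theta,f]\|_2\to0 .
\end{equation}

Fix finitely many adjacent bins $[x_b,x_{b+1})\subset(0,\infty)$ with
$x_{b+1}\le(1+\delta)x_b$, such that each set $\{p=x_b\}$ has measure zero.
Let $h$ be Lipschitz on each bin and zero outside the bins. In terms of the
eigenvalues $\gamma'_k$ and eigenvectors $v_k$ of $\Gamma$,
\begin{multline*}
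\|h(L\Gamma)-h(L\Gamma_0)\|_2^2\\
=\sum_{k,j}|h(L\gamma'_k)-h(L\gamma_j)|^2\,|\langle v_k|\chi_{j/L}\rangle|^2 .
\end{multline*}
The terms with $\sqrt{L\gamma_j}$ farther than $\zeta$ from every
$\sqrt{x_b}$ sum to $O_\zeta(L\|\Theta-\Theta_0\|_2^2)=o(L)$. The number of
remaining $j$, divided by $L$, vanishes as $L\to\infty$ and then
$\zeta\to0$. So the whole sum is $o(L)$. The same splitting shows that the
step functions with values $h(L\gamma_j)$ converge to $h(p)$ in $L^2$.

Inside a trace we may thus replace $\Gamma$ by $\Gamma_0$ and commute
$h(L\Gamma_0)$ with functions of $s$. For two such functions $h_1,h_2$, and
$\xi_0={\rm diag}\,\xi(j/L)$, this gives a formula of Szeg\H{o} type
\cite{KMS}:
\begin{multline}\label{szego}
\frac1L\Tr\big[\varphi_1\,\xi_0\,h_1(L\Gamma)\,\varphi_2\,h_2(L\Gamma)\big]\\
\to\overline{\varphi_1\varphi_2}\int\xi\,h_1(p)h_2(p)\,dE .
\end{multline}

\medskip\emph{Step 2: reduction to independent vectors.}
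Let $w_b$ be the measure of $\{x_b\le p<x_{b+1}\}$, and discard the bins
with $w_b=0$. Let $q(E)=x_b$ on this set, and $q=0$ where $p$ lies in no
bin. We write $c_q,e_q$ for \eqref{ce} with $q$ in place of $p$, and put
$\theta=\int_{q=0}p\,dE$.

At the end the bins will be refined: $\delta\to0$, and their union exhausts
$(0,\infty)$. Then $\theta\to0$, $c_q\to c$ and $e_q\to e$ by dominated
convergence. These functions are continuous and strictly monotone, so the
roots of the equations below converge too. Until then, constants may depend
on the bins.

Let $\Pi_b$ be the spectral projection of $L\Gamma$ on bin $b$. Put
$\Pi=\sum_b\Pi_b$ and $F=\sum_b\Pi_bf\Pi_b$. Diagonalize $F$ within each
bin, with eigenvectors $\phi_\ell$ and eigenvalues $f_\ell$,
$\ell=1,\dots,N$. Then $|f_\ell|\le\|f\|_\infty$, and \eqref{szego} gives
\begin{equation}\label{moments}
\frac1L\sum_{\ell\in b}\big(1,\,f_\ell,\,f_\ell^2\big)\to
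w_b\,\big(1,\,0,\,\sigma^2\big),
\end{equation}
as well as $\|[\Pi_b,f]\|_2^2=o(L)$ and $\Tr\Gamma\Pi^\perp\to\theta$.

Write $K=\Psi\Theta$ for the polar decomposition. The vectors
$u_\ell=\Psi\phi_\ell$ form a Haar distributed orthonormal family. Put
$\lambda_\ell=x_b/L$ for $\ell\in b$, and
\begin{equation}
\cE_u(\cO)=\sum_\ell\lambda_\ell\|(\cO-f_\ell)u_\ell\|^2 .
\end{equation}
By \eqref{comm} and the bound on $[\Pi_b,f]$, the operators
$(\cO K-Kf)\Pi$ and $(\cO\Psi-\Psi F)\Theta\Pi$ differ by a term which is
independent of $\cO$ and has Hilbert--Schmidt norm $o(1)$. Moreover
\begin{equation}\label{sandwich}
\cE_u\le\|(\cO\Psi-\Psi F)\Theta\Pi\|_2^2\le(1+\delta)\,\cE_u .
\end{equation}

Given the $u_\ell$, the remaining columns of $\Psi$ are uniformly
distributed in their orthogonal complement, and $N=o(D)$. So if $\cO$
depends on $U$ only through the $u_\ell$, then by \eqref{comm}
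\begin{equation}\label{tail}
\EE\|(\cO K-Kf)\Pi^\perp\|_2^2\le
(2\theta+o(1))\big(\EE\tr\cO^2+\|f\|_\infty^2\big).
\end{equation}

Now let $z_\ell$ be independent complex Gaussian vectors with
$\EE z_\ell z_\ell^\dagger=1/D$. As $D\times N$ matrices we can realize
them as $z=uC$, with $C=(z^\dagger z)^{1/2}$ independent of $U$. Since
$N=o(D)$, we have $\|C-1\|=o(1)$ on an event ${\cal G}$ whose probability
tends to one. Define $\cE_z$ as $\cE_u$ with $z$ in place of $u$. The
identity $\cO z-zF=(\cO u-uF)C+u[F,C]$ and the boundedness of the ratios
$\lambda_\ell/\lambda_{\ell'}$ show that on ${\cal G}$, uniformly in $\cO$,
\begin{equation}\label{gauss}
\sqrt{\cE_z}=(1+o(1))\sqrt{\cE_u}+o(1).
\end{equation}

For $\eta>0$ we shall study
\begin{equation}\label{ridge}
J_\eta=\min_{\cO\in V}\big[\cE_z(\cO)+\eta\tr\cO^2\big].
\end{equation}
As $J_\eta\le\cE_z(0)$ has bounded second moment, the complement of
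${\cal G}$ contributes $o(1)$ to $\EE J_\eta$.

\medskip\emph{Step 3: removing one vector.}
We use the leave-one-out method familiar from sample covariance matrices
and ridge regression \cite{SB,HMRT}. Here each sample imposes $2D$ real
conditions at once, and its target $f_\ell z_\ell$ is correlated with those
conditions.

Give $V$ the inner product $\tr XX'$. Regard $\mathbb C^D$ as
$\mathbb R^{2D}$, with $\langle x,y\rangle={\rm Re}\,x^\dagger y$. For a
Gaussian vector $z$ let $\sZ$ be the map $X\mapsto Xz$. Let $R\ge0$ be a
fixed operator on $V$, with eigenvalues $r_\mu$ and orthonormal
eigenvectors $X_\mu$. Put
\begin{equation}
B=\sZ R\,\sZ^*,\qquad \Sigma(R)=\frac1{2D}\sum_\mu r_\mu X_\mu^2 .
\end{equation}
The map $\Sigma$ is linear and positive, and $\tr\Sigma(R)=\Tr R/2D$. For
any fixed Hermitian matrix $G$,
\begin{align}
\EE\|B-\Sigma\|_2^2&\le2\Tr R^2,\label{w1}\\
\EE\langle Gz,BGz\rangle&\le2\tr G^2\Sigma+\|R\|\tr G^2,\label{w2}\\
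\EE\|Bz-2\Sigma z\|^2&\le\frac2D\Tr R^2 .\label{w3}
\end{align}
The norm in \eqref{w1} is that of operators on $\mathbb R^{2D}$. In
\eqref{w3} the $X_\mu$ are assumed traceless.

All three follow from Wick's theorem and
\begin{equation*}
\sum_{ijkl}\Big|\sum_\mu r_\mu(X_\mu)_{ij}(X_\mu)_{kl}\Big|^2=D^2\Tr R^2 .
\end{equation*}
For \eqref{w1}, write
\begin{equation*}
Bx=\tfrac12\sum_\mu r_\mu\big[X_\mu zz^\dagger X_\mu\,x
+X_\mu z\,(X_\mu z)^Tx^*\big].
\end{equation*}
The linear part has mean $\Sigma$ and variance $\frac12\Tr R^2$. The
antilinear part is orthogonal to it, with mean zero and variance at most
$\Tr R^2$.

For \eqref{w2}, the left side is $\sum_\mu r_\mu\EE(z^\dagger G_\mu z)^2$
with $G_\mu=\frac12\{G,X_\mu\}$. Each expectation equals
$(\tr GX_\mu)^2+\tr G_\mu^2/D$. One then uses Bessel's inequality and
$\tr G_\mu^2\le\tr G^2X_\mu^2$.

For \eqref{w3}, note that $Bz=\sum_\mu r_\mu X_\mu z\,(z^\dagger X_\mu z)$.
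One contraction gives $2\Sigma z$ and the other vanishes. The normal
ordered cubic remainder has mean square at most $2D^{-3}\cdot D^2\Tr R^2$.

Thus $B$ acts as $\Sigma$ on a typical vector, but as $2\Sigma$ on $z$
itself. This is the origin of the two different denominators in \eqref{ce}.

Assume now that $\kappa<\infty$ and $\eta^2L\to\infty$. Let
\begin{equation}
R=\Big(\eta+\sum_\ell\lambda_\ell\sZ_\ell^*\sZ_\ell\Big)^{-1},\qquad
\Omega=\frac{\Sigma(R)}{L}.
\end{equation}
Define $R_\ell$ and $\Omega_\ell$ by omitting the $\ell$th term, so that
they are independent of $z_\ell$. Put
$B_\ell=\lambda_\ell\sZ_\ell R_\ell\sZ_\ell^*$. The resolvent identity
gives
\begin{equation}\label{wood}
\lambda_\ell\sZ_\ell R\,\sZ_\ell^*=1-(1+B_\ell)^{-1}.
\end{equation}
The difference $\Delta=R_\ell-R$ is positive, with rank at most $2D$ and
norm at most $1/\eta$. Hence
\begin{equation}\label{rank}
\Omega_\ell\ge\Omega,\qquad\tr(\Omega_\ell-\Omega)\le\frac1{\eta L}.
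\end{equation}

Take the trace of \eqref{wood}, sum over $\ell$ and divide by $2DL$. The
left side becomes $(M-\eta\Tr R)/2DL$. On the right, \eqref{w1} lets us
replace $B_\ell$ by $x_b\Omega_\ell$ with mean error $O(1/\eta\sqrt L)$.
Then \eqref{rank} lets us replace $\Omega_\ell$ by $\Omega$. The result is
\begin{equation}\label{self}
\EE\tr c_q(\Omega)+\eta\,\EE\tr\Omega=\kappa+o(1).
\end{equation}

\medskip\emph{Step 4: proof of (i).}
We may assume $\kappa<W$. Choose $\eta$ with $\eta\Lambda\to0$ and
$\eta^2L\to\infty$. The best admissible operator has error at most
$\sigma^2$, so \eqref{sandwich} and \eqref{gauss} give
$\cE_V\ge\EE J_\eta-o(1)$.

Let ${\cal Z}$ be the map
$X\mapsto(\sqrt{\lambda_\ell}Xz_\ell)_\ell$, and let
$y=(\sqrt{\lambda_\ell}f_\ell z_\ell)_\ell$. Solving \eqref{ridge} gives
$J_\eta=\langle y,(1-{\cal Z}R{\cal Z}^*)y\rangle$. Therefore
\begin{gather*}
\EE J_\eta=\sum_{\ell,\ell'}\sqrt{\lambda_\ell\lambda_{\ell'}}\,
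f_\ell f_{\ell'}\,\Xi_{\ell\ell'},\\
\Xi_{\ell\ell'}=\EE\big\langle z_\ell,
(1-{\cal Z}R{\cal Z}^*)_{\ell\ell'}z_{\ell'}\big\rangle .
\end{gather*}
The matrix $\Xi$ satisfies $0\le\Xi\le1$ and is invariant under
permutations within bins. Its off-diagonal entries thus depend only on the
pair of bins. Testing $\Xi$ on the indicator vectors of the bins shows that
these entries are $O(1/L)$. By \eqref{moments} they contribute $o(1)$.

For a diagonal entry, use \eqref{wood} and
\begin{equation*}
\langle z,(1+B)^{-1}z\rangle\ge2\langle Gz,z\rangle-\langle Gz,(1+B)Gz\rangle
\end{equation*}
with $G=(1+2x_b\Omega_\ell)^{-1}$. By \eqref{w2},
$\Xi_{\ell\ell}\ge\EE\tr G-\lambda_\ell/\eta$. With \eqref{rank} and
\eqref{moments} we obtain
\begin{equation}\label{Jlow}
\EE J_\eta\ge\sigma^2\,\EE\tr e_q(\Omega)-o(1).
\end{equation}

It remains to see that $e_q$ is a convex function of $c_q$. The slope
$-de_q/dc_q$ is the average of
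\begin{equation*}
k=\frac{2q(1+mq)^2}{(1+2mq)^2}
\end{equation*}
with weight $q(1+mq)^{-2}dE$. The function $k$ decreases with $m$. It
increases with $q$, because
\begin{equation*}
\frac{\partial\log k}{\partial\log q}
=\frac{1+mq+2m^2q^2}{(1+mq)(1+2mq)}>0 .
\end{equation*}
The logarithmic $m$-derivative of the weight, $-2q/(1+mq)$, decreases with
$q$, so its covariance with $k$ is not positive. Hence $-de_q/dc_q$
decreases with $m$, which is the convexity.

Apply Jensen's inequality to the mean eigenvalue distribution of $\Omega$.
By \eqref{self}, $\EE\tr c_q(\Omega)\le\kappa+o(1)$. It follows that
$\EE\tr e_q(\Omega)\ge e_q(m)-o(1)$, where $c_q(m)=\kappa$. This root
exists once the bins are fine enough. Refining them proves \eqref{lower}.

\medskip\emph{Step 5: proof of (ii).}
For $\kappa=0$ the operator $\cO=0$ attains \eqref{lower}. In the other
cases we work in the traceless part of $V$, to which Step 3 applies
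unchanged. Below, $P$ and $P'$ run over its $M-1$ Pauli strings.

For $\kappa=\infty$ take
\begin{equation}\label{trial}
\cO_*=\frac{D}{M-1}\sum_\ell f_\ell\sum_P(z_\ell^\dagger Pz_\ell)\,P .
\end{equation}
Then $\EE\tr\cO_*^2=D\sum_\ell f_\ell^2/(M-1)\to0$. By \eqref{w3} with
$R=1$, the $\ell$th term maps $z_\ell$ to $f_\ell z_\ell$ with mean square
error $O(D/M)$. The other terms are independent of $z_\ell$, and their sum
contributes a mean square of at most $\EE\tr\cO_*^2$. So $\EE\cE_z\to0$.
Set $\cO_*=0$ on the unlikely event that ${\cal G}$ fails or
$\tr\cO_*^2>1$. Equations \eqref{sandwich}--\eqref{gauss}, followed by
refinement of the bins, give $\cE_V\to0$.

For $0<\kappa<\infty$, fix $\eta>0$ and let $\cO_*=R{\cal Z}^*y$ be the
minimizer of \eqref{ridge}. We first show that $\Omega$ is asymptotically a
number. Multiplying every $z_\ell$ by one Pauli string preserves their law
and conjugates $\Omega$ by that string. Thus $\EE\Omega$ commutes with all
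Pauli strings and is a multiple of the identity.

To bound the fluctuation, expand
\begin{equation*}
\Omega_\ell-\Omega=\frac{1}{2DL}\sum_Qd_QQ,\quad
d_Q=\sum_{P,P'}\Delta_{PP'}\tr QPP' .
\end{equation*}
Positivity gives $|d_Q|\le\Tr\Delta\le2D/\eta$. At most $r(Q)$ pairs
$(P,P')$ contribute to $d_Q$, and each pair contributes to only one $Q$. By
the Cauchy--Schwarz inequality,
\begin{equation*}
\sum_{r(Q)\le\zeta M}|d_Q|^2\le\zeta M\Tr\Delta^2\le\frac{2\zeta MD}{\eta^2}.
\end{equation*}
Since $\Omega_\ell$ is independent of $z_\ell$, the Efron--Stein inequality
\cite{BLM} gives
\begin{align}
\EE\tr(\Omega-\EE\Omega)^2&\le\sum_\ell\EE\tr(\Omega-\Omega_\ell)^2\nonumber\\
&\le\frac{N}{\eta^2L}\Big(\frac{n_\zeta}{L}+\frac{\zeta M}{2DL}\Big).
\end{align}
For dispersed $V$ this vanishes as $L\to\infty$ and then $\zeta\to0$. By
\eqref{self}, $\Omega$ and all the $\Omega_\ell$ converge in mean square to
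the root $m$ of
\begin{equation}\label{meta}
c_q(m)+\eta m=\kappa .
\end{equation}

Equation \eqref{w3} now gives $B_\ell z_\ell=2x_bm\,z_\ell+o(1)$ in mean
square, and hence
\begin{equation*}
(1+B_\ell)^{-1}z_\ell=\frac{z_\ell}{1+2x_bm}+o(1).
\end{equation*}
Let $\cO_\ell$ be the minimizer with the $\ell$th term omitted. Subtracting
the two stationarity conditions gives
\begin{equation}
(f_\ell-\cO_*)z_\ell=(1+B_\ell)^{-1}(f_\ell-\cO_\ell)z_\ell .
\end{equation}
The operator $\cO_\ell$ is traceless and independent of $z_\ell$, with
$\EE\tr\cO_\ell^2\le\EE\cE_z(0)/\eta$. So $\cO_\ell z_\ell$ is bounded, and
$z_\ell^\dagger\cO_\ell z_\ell\to0$, in mean square. We conclude that, in
mean and uniformly in $\ell$,
\begin{equation}\label{diag}
z_\ell^\dagger\cO_*z_\ell=g_bf_\ell+o(1),\qquad g_b=\frac{2x_bm}{1+2x_bm}.
\end{equation}
Since
$J_\eta=\sum_\ell\lambda_\ell f_\ell\,z_\ell^\dagger(f_\ell-\cO_*)z_\ell$,
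this gives $\EE J_\eta\to\sigma^2e_q(m)$.

Set $\cO_*=0$ outside ${\cal G}$. Then
$\tr\cO_*^2\le(\sigma^2+o(1))/\eta$, so $\cO_*$ is admissible. By
\eqref{sandwich}--\eqref{gauss},
\begin{equation*}
\limsup\EE\cE(\cO_*)\le(1+\delta)\sigma^2e_q(m)
+2\theta\Big(\frac{\sigma^2}{\eta}+\|f\|_\infty^2\Big).
\end{equation*}
Refine the bins, and then let $\eta\to0$. The root of \eqref{meta} tends to
$m_\kappa$, also when $m_\kappa=\infty$. This proves (ii).

\medskip\emph{Step 6: proof of (iii).}
We have ${\cal I}(\cO)=\Tr[\varphi K^\dagger\xi(H)\cO K]$. Since
$|\langle E_i|K\chi_{j/L}\rangle|^2=p_i\sinc^2\pi(LE_i-j)$, uniform
continuity gives $\|\xi(H)K-K\xi_0\|_2\to0$. When $\|\cO K\|_2$ is bounded,
\begin{equation}\label{Itr}
{\cal I}(\cO)=\Tr[\Theta\varphi\xi_0\Theta\,\Psi^\dagger\cO\Psi]+o(1).
\end{equation}
For $\kappa=\infty$ we may replace $\cO K$ by $Kf$ and then $\Gamma$ by
$\Gamma_0$. This gives \eqref{Ilim} with $g=1$.

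For $0<\kappa<\infty$, consider first the operator $\cO_*$ of Step 5.
Replacing $\Theta$ by $\Theta\Pi$ in \eqref{Itr} costs
$O(\sqrt{\theta(1+1/\eta)})+o(1)$ in mean, as in \eqref{tail}, with a
constant independent of the bins. What remains is
\begin{equation*}
\sum_{\ell,\ell'}\Phi_{\ell'\ell}\,u_\ell^\dagger\cO_*u_{\ell'},\qquad
\Phi=\Pi\Theta\varphi\xi_0\Theta\Pi,
\end{equation*}
where $\|\Phi\|=O(1/L)$. Independent phase rotations of the $z_\ell$ rotate
the $u_\ell$ and leave $\cO_*$ fixed. The terms with $\ell\ne\ell'$ are
therefore uncorrelated, and their sum has mean square at most
$\|\Phi\|^2\sum_\ell\EE\|\cO_*u_\ell\|^2=O(1/L)$.

In the diagonal terms we may replace $u_\ell$ by $z_\ell$, since
$\|u_\ell-z_\ell\|=o(1)$ and both $\cE_u(\cO_*)$ and $\cE_z(\cO_*)$ are
bounded on ${\cal G}$. By \eqref{diag} and \eqref{szego} they give
\begin{equation*}
\sum_bg_b\Tr[\Phi\,\Pi_bf\Pi_b]\to
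\overline{\varphi f}\int\xi p\,\frac{2mq}{1+2mq}\,dE .
\end{equation*}

Now let $\cO$ be any admissible, asymptotically optimal operator. The
midpoint of $\cO$ and $\cO_*$ is admissible, so the parallelogram law gives
\begin{equation*}
\tfrac12\EE\|(\cO-\cO_*)K\|_2^2\le\EE\cE(\cO)+\EE\cE(\cO_*)-2\cE_V .
\end{equation*}
The right side vanishes in the successive limits of Step 5, and it controls
${\cal I}(\cO)-{\cal I}(\cO_*)$. This proves \eqref{Ilim}. For $\kappa=0$
the same argument applies with $\cO_*=0$.

\medskip\emph{Step 7: proof of (iv).}
Put $h_\ell(x)=\min\{(x-f_\ell)^2,4\|f\|_\infty^2\}$. Then
\begin{equation*}
\cE_u(\cO)\ge Y_\cO=\sum_\ell\lambda_\ell\,u_\ell^\dagger h_\ell(\cO)u_\ell .
\end{equation*}
If $x'$ is the point of $[-\|f\|_\infty,\|f\|_\infty]$ nearest to $x$, then
$h_\ell(x)\ge(x'-f_\ell)^2$. For fixed $\cO$, \eqref{moments} therefore
gives $\EE Y_\cO\ge\sigma^2\int q\,dE-o(1)$, uniformly in $\cO$.

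A function on $U(D)$ with Hilbert--Schmidt Lipschitz constant $\nu$ falls
below its mean by $\zeta$ with probability at most
$e^{-(D-2)\zeta^2/24\nu^2}$ \cite{Meckes}. For $Y_\cO$ we have
$\nu^2=O(\sum_\ell\lambda_\ell^2)=O(1/L)$, so the exponent is of order $DL$.

To treat all $\cO$ at once, consider $(\cO+i)^{-1}$. The real and imaginary
parts of its entries lie in $[-1,1]$. They are ratios of polynomials of
degree at most $2D$ in the $M$ coordinates of $\cO$, with positive
denominator $|\det(\cO+i)|^2$. Locating them on a grid of mesh $\zeta'/D$
amounts to giving the signs of $O(D^3/\zeta')$ such polynomials.

By Warren's bound, $k\ge M$ polynomials of degree at most $d$ in $M$
variables have at most $(8edk/M)^M$ sign patterns \cite{Warren}. So
$e^{O(M\log D)}$ elements of $V$ reproduce every resolvent to within
$2\zeta'$ in operator norm. The $h_\ell$ are uniformly approximated by a
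finite list of polynomials in $(x\pm i)^{-1}$. For small fixed $\zeta'$
these elements thus reproduce every $Y_\cO$ to within $\zeta$.

Since $M\log D=o(DL)$, a union bound gives
$\min_V\cE_u\ge\sigma^2\int q\,dE-3\zeta$ with probability tending to one.
Equation \eqref{sandwich} and refinement of the bins complete the proof.
\hfill$\square$

\medskip\emph{Arbitrary Hamiltonians.}
An obstruction of the same form holds without random eigenvectors. Let $H$
be any Hamiltonian, and give the amplitudes $\sqrt{p_i}$ independent
uniform phases. Put $\rho=\sum_ip_i|E_i\rangle\langle E_i|$ and
$e^{-S}=\max_ip_i$. Let $X^\mu\in V$ be a maximal family with
$\Tr\rho X^\mu=0$ and ${\rm Re}\Tr\rho X^\mu X^\nu=\delta^{\mu\nu}$.
Suppose that, on average over $\mu$,
\begin{equation}\label{eth}
\sum_{i\ne j}\frac{p_i|X^\mu_{ij}|^2}{1+T^2\omega_{ij}^2}\le\frac{t_0}{T}.
\end{equation}
This is the ETH statement that the spectral functions of the $X^\mu$ are
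bounded at low frequency by a relaxation time $t_0$.

Measure growth by
${\cal R}(\cO)=\int\frac{ds}{2}\varphi(s)\cA_\cO(Ts)$ with
$\varphi=12|s|-6$. It equals $vT$ when $\cA_\cO=C_0+v|t|$. The functional
${\cal R}$ is linear and vanishes on operators of zero variance in $\rho$.
Hence $\sup_V{\cal R}^2/{\rm Var}_\rho=\sum_\mu{\cal R}(X^\mu)^2$.
Averaging over the phases, and using $\hat\varphi(0)=0$ and
$|\hat\varphi(y)|^2=O(1/(1+y^2))$, we get
\begin{align}
\EE\sup_{\cO\in V}\frac{{\cal R}(\cO)^2}{{\rm Var}_\rho\,\cO}
&=\sum_\mu\sum_{i\ne j}p_ip_j|X^\mu_{ij}|^2|\hat\varphi(T\omega_{ij})|^2
\nonumber\\
&=O\Big(\frac{Mt_0}{e^ST}\Big).\label{general}
\end{align}
For $T\gg t_0Me^{-S}$, the growth of every operator in $V$ is thus
negligible compared with its equilibrium fluctuation. This holds even if
the operator is tailored to the state.

\section{Explicit example}

Take $n$ qubits, $D=2^n$, and draw $H$ from the Gaussian unitary ensemble
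with limiting spectrum $[-2,2]$. Its eigenvectors are Haar distributed and
independent of its eigenvalues. By eigenvalue rigidity \cite{EYY}, for each
$\zeta>0$, almost surely for large $n$, the levels lie in $[-3,3]$ and
their number in every interval is within $D^\zeta$ of the semicircle value.
Intervals of length $D^{-1+3\zeta/2}$ then verify \eqref{smooth} for all
$T\le D^{1-2\zeta}$. This covers thermal weights
$p_i\propto e^{-\beta E_i}$, for which
$p\propto e^{-\beta E}\sqrt{4-E^2}$. It also covers weights giving $p=1/W$
on a window inside the spectrum.

Let $V$ be spanned by the Pauli strings of weight at most $k$, where
$k/n\to\alpha\in(0,\frac34)$. Then
\begin{gather}
M=\sum_{j\le k}\binom nj3^j=2^{n\,{\cal S}(\alpha)+o(n)},\\
{\cal S}(\alpha)=-\alpha\log_2\frac\alpha3-(1-\alpha)\log_2(1-\alpha).\nonumber
\end{gather}
The equation ${\cal S}=1$ has the root $\alpha_*\approx0.189$.

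To see that $V$ is dispersed, put $x=k/n$ and introduce the product
distribution $\varpi(P)=(x/3)^{|P|}(1-x)^{n-|P|}$. On the strings of $V$ it
is at least its value $\varpi_k$ at weight $k$. Also
$M\varpi_k\ge\binom nkx^k(1-x)^{n-k}\ge1/(n+1)$. Therefore
\begin{align*}
\frac{r(Q)}{M}&\le(n+1)\sum_P\sqrt{\varpi(P)\varpi(QP)}\\
&=(n+1)\Big[1-\big(\sqrt{1-x}-\sqrt{x/3}\big)^2\Big]^{|Q|}.
\end{align*}
The bracket stays below one for $\alpha<\frac34$. So $r(Q)>\zeta M$ forces
$|Q|=O(\log n)$, and $n_\zeta=e^{O(\log^2n)}$. For $\alpha>\alpha_*$ and
$0<\kappa<\infty$ the time $T$ is exponential in $n$, and $V$ is dispersed.

For the flat window, $\kappa/W=\lim T_*/T$, and \eqref{g} gives
$m_\kappa p=T_*/(T-T_*)$ when $T>T_*$. With $f=|s|$ and
$\sigma^2=\frac1{12}$, the least mean square deviation of ${\cal C}$ from
$v|t|$ is
\begin{equation}\label{flat}
\frac{v^2T^2}{12}\Big[\max\Big\{0,\frac{T-T_*}{T+T_*}\Big\}+o(1)\Big].
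\end{equation}
The coefficient of the double pole is
\begin{equation}\label{flatres}
a=\frac v\pi\min\Big\{1,\frac{2T_*}{T+T_*}\Big\}.
\end{equation}
There is a sharp transition at $T_*$. Beyond it the optimal operator still
grows linearly after smearing, but more slowly. Its total growth is
$2vTT_*/(T+T_*)$, which saturates at $2vT_*$.

For thermal weights $W=4$, so $T_*=\pi M/8D$ at every fixed temperature.
The temperature enters only for $T>T_*$, through $g(\varepsilon)$. By
\eqref{g}, the pole is weakened most at the least populated energies.

We can also ask for the smallest weight that sustains linear growth, with
vanishing relative error, up to $T=2^{\gamma n}$, $0<\gamma<1$. The
condition is $M\ge(1-o(1))\,2DWT/\pi$. It fixes the weight to within one
qubit, and to leading order it reads
\begin{equation}\label{weight}
{\cal S}(k/n)=1+\gamma .
\end{equation}
The weight rises from $0.189\,n$ as $\gamma\to0$ to $3n/4$ as $\gamma\to1$.
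At any smaller fraction $k/n$, part (iv) shows that no operator, of any
norm, does asymptotically better than a constant. In particular the
complexity operator cannot be a sum of few-body terms.

As a second example, let $V$ consist of all operators on $n_A$ given
qubits, so that $M/D=2^{2n_A-n}$. For $n_A\le n/2$ we have $\kappa=0$, and
the error is that of a constant. For larger regions the error tends to zero
when $T\ll2^{2n_A-n}$, and to $\sigma^2$ when $T\gg2^{2n_A-n}$. This space
is not dispersed in the crossover, where we have only the bound
\eqref{lower}. A single region thus needs $(1+\gamma)n/2$ qubits, well
above the weight \eqref{weight}.

\section{Discussions}

We have found where an operator with the double pole of \cite{Ali} can
live, how to construct it, and what the coefficient of the pole is. The
time \eqref{Tstar} has a simple reading. During $|t|\le T$ the state visits
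$WT/\pi$ orthogonal directions. Making each an eigenvector costs $2D$ real
conditions, and $T_*$ is the time at which these use up the $M$ parameters.
The theorem shows that no space of observables beats this count, even
approximately, and that strings of low weight achieve it.

The relation between poles and linear growth is due to \cite{Ali,MRSY}, and
its connection with Krylov complexity to \cite{AB}. Non-perturbative length
operators have been built from the spectrum in \cite{ILLMM,BMNW,ALV,LV}.
Those constructions do not restrict the operator to a given class of
observables, and the growth ends near the Heisenberg time because the
spectrum is discrete \cite{IMS}. For a restricted class we find that it
ends much earlier, by a factor of order $M/D^2$ when the state explores a
finite fraction of the levels. Level correlations play no role in this.

Some of the scales above have known counterparts. A transition at half the
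system was found for the Fisher information about time \cite{TVW}, and for
subsystem circuit complexity \cite{FHKM,HS}. The scale $2^{2n_A-n}$ is the
one expected from subregion reconstruction on a code subspace \cite{HP}.
The number $\alpha_*$ is the Gilbert--Varshamov distance of quantum codes
at zero rate \cite{CRSS}, and a related counting governs error correction
by Haar random codes \cite{MTW}. Finding a local operator with one
prescribed eigenvector is the problem of \cite{QR}. To our knowledge the
general bound \eqref{lower}, the exact threshold \eqref{Tstar}, and the
crossover formulas \eqref{residue} and \eqref{flat} are new.

It was suggested in \cite{Ali} that no pole of order higher than two should
occur. Our threshold does not depend on $f$. Taking $f=|s|^3$ gives a pole
of order four, in the same smeared sense, at the same weight and for the
same time. So chaos and limited weight do not by themselves single out the
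double pole.

Let us end with the limits of the analysis. The optimal operator depends on
$H$, $\psi$ and $T$, and has exponentially many terms, so low weight does
not make it easy to measure. We have not identified it with circuit
complexity. Condition \eqref{smooth} excludes times comparable to the
Heisenberg time. For a given local Hamiltonian we have proved only the
obstruction \eqref{general}, under the hypothesis \eqref{eth}. Whether the
threshold is attained in that setting remains open.

\end{document}
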